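\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{center}
{\LARGE\bfseries The Rate of Simultaneously Trifferent\\[4pt] and Perfect Hash Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A reduction sorts the symbols of a finite alphabet into $t$ classes, possibly erasing some of them.
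Given a family of reductions, we ask for a large code that becomes a perfect $t$-hash code under every member of the family.
For $t=3$ this means that all the reduced codes are trifferent.
We prove that, for fixed $t$, the optimal rate is $\tau^{-1+o(1)}$ as $\tau\to\infty$, where $\tau$ is the value of an explicit fractional covering problem.
The error term is uniform over all alphabets and all families.
This gives an approximate counterpart, for every $t$, of the formula of Gargano, K\"orner and Vaccaro for $t=2$.
For example, a $v$-ary code can stay trifferent under every merging of its symbols into three classes at rate $v^{-1+o(1)}$, and no higher, while random coding with independent coordinates gives only $O(v^{-2})$.
The construction encodes words as polynomials and uses their gradients to prescribe the symbols of two words at the price of one.
The upper bound rounds the symbol frequencies of an arbitrary code to a fractional cover.
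\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $V$ be a finite alphabet and let $t\ge2$ be an integer.
A \emph{reduction} of $V$ is a map $\phi\colon V\to\{1,\ldots,t\}\cup\{*\}$ that takes each of the values $1,\ldots,t$.
The preimages of these $t$ values are its \emph{classes}, and the symbols sent to $*$ are \emph{erased}.
A coordinate $i$ is \emph{$\phi$-rainbow} for $t$ words of $V^n$ if their $i$-th entries lie in $t$ different classes.
Given a nonempty family $\Phi$ of reductions, call $C\subseteq V^n$ a \emph{$\Phi$-hash code} if, for each $\phi\in\Phi$, any $t$ distinct words of $C$ have a $\phi$-rainbow coordinate.
Write $T_\Phi(n)$ for the maximum size of such a code, and define its \emph{rate} by
\[
 R(\Phi)=\limsup_{n\to\infty}\frac{\log T_\Phi(n)}{n}.
\]
When $|V|=t$ we recover perfect hash codes, and when $|V|=t=3$ we recover trifferent codes.
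In general, $\phi$ describes the channel that answers the input $a$ with any element of $\{1,\ldots,t\}$ other than $\phi(a)$.
Thus $R(\Phi)$ is the zero-error capacity with lists of size $t-1$, in the sense of Elias~\cite{Elias}, when the sender knows only that the channel belongs to $\Phi$.

A \emph{fan} is a pair $(B,A)$ of disjoint subsets of $V$ with $|B|=t-2$.
It \emph{covers} $\phi$ if there are $a,a'\in A$ such that $B\cup\{a,a'\}$ meets every class of $\phi$.
A \emph{fractional cover} of $\Phi$ gives each fan a weight $y(B,A)\ge0$, so that the fans covering any one $\phi\in\Phi$ have total weight at least $1$.
Its \emph{cost} is $\sum_{(B,A)}y(B,A)|A|$, and $\tau(\Phi)$ is the least cost of a fractional cover.
The blocklength plays no part in this definition.
Our main result says that this one number determines the rate up to a subpolynomial factor.

\begin{theorem}\label{thm:main}
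For every $t\ge2$ there is $\tau_0$ with the following property.
If $\Phi$ is a family of reductions of any finite alphabet and $\tau=\tau(\Phi)\ge\tau_0$, then
\[
 \frac{\exp\bigl(-4\sqrt{\log\tau\,\log\log\tau}\bigr)}{\tau}
 \;\le\;R(\Phi)\;\le\;\frac{96\log^2(4\tau)}{\tau}.
\]
In particular, $R(\Phi)=\tau(\Phi)^{-1+o(1)}$ as $\tau(\Phi)\to\infty$.
\end{theorem}

Two symmetric families show what the theorem gives.

\begin{corollary}\label{cor:families}
Fix $t$, and let $|V|=v$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t\ge3$ and $\Phi$ consists of all maps from $V$ onto $\{1,\ldots,t\}$, then $R(\Phi)=v^{-(t-2)+o(1)}$ as $v\to\infty$.
\item If $\delta v$ is a positive integer and $\Phi$ consists of all reductions whose classes have $\delta v$ symbols each, then $R(\Phi)=\delta^{\,t-1+o(1)}$ as $\delta\to0$, uniformly in $v$.
\end{enumerate}
\end{corollary}

Sampling words with independent coordinates and deleting the failures gives only $O(v^{-(t-1)})$ in case~(a) and $O(\delta^t)$ in case~(b); see Remark~\ref{rem:sampling}.
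So the random construction has the wrong exponent in both cases.

Here is a sketch of each half of Theorem~\ref{thm:main}.

For the construction, concatenation reduces the problem to a single fan $(B,A)$.
Making $t-2$ words show the symbols of $B$ costs only a constant factor.
The other two words must show a prescribed pair $a,a'\in A$.
A random coordinate achieves this with probability of order $|A|^{-2}$, whereas we may lose only about one factor of $|A|$.
We place $A$ in a vector space $\F_p^L$ and spend that factor on using all translates of each coordinate.
It remains to produce every possible difference $\sigma=a'-a$, essentially for free.

To do so we regard words as vectors of polynomials, and we let $\sigma$ specify the normal direction of a hyperplane.
Suppose that two of the $t$ words agree on this hyperplane.
Then a suitable derivative of their difference has a gradient normal to the hyperplane, and this gradient reveals $\sigma$.
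Coordinates that compute gradients therefore handle this case for all $\sigma$ at once.
Otherwise the $t$ words take distinct values at some point of the hyperplane, and we continue with these shorter words.
An average evaluation point lies on only a fraction $1/p$ of the hyperplanes, so it is responsible for fewer differences.
After $L$ rounds, so few differences remain that each can be treated separately.

For the upper bound, we fix $t-2$ codewords.
Every reduction then yields a map from the other codewords to subsets of the coordinates, and this map is injective.
The subsets cannot all be small, so certain configurations of $t-1$ symbols are frequent.
Sampling fans from these frequencies, at logarithmically many scales, produces a cheap fractional cover.

For trifferent codes, the lower bound $(9/5)^{n/4}$ of K\"orner and Marton~\cite{KM} was recently improved by Yuan and Zhu~\cite{YZ} and by Bhandari and Khetan~\cite{BK}.
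The latter paper proves that the maximum size lies between $\Omega(1.162579^n)$ and $O(n^{-1/2}(3/2)^n)$.
Li and Shi~\cite{LS} show that the probabilistic bound for perfect $t$-hash codes is not sharp for any $t\ge3$.
These works raise the question of how far structured codes can move from the probabilistic bound towards the upper bounds.
Theorem~\ref{thm:main} answers it at the level of exponents, for many reductions imposed together.
It does not improve the bounds for ordinary trifferent codes.
A single reduction has $\tau=2$, and the exact trifference rate remains open.

The closest earlier result concerns $t=2$.
Following work of Cohen, K\"orner and Simonyi~\cite{CKS}, Gargano, K\"orner and Vaccaro~\cite{GKV1,GKV2} found an exact formula for the capacity of any finite family of graphs, which includes $R(\Phi)$ for $t=2$.
We know of no published counterpart for $t\ge3$.
Covering arrays of strength $t$ are $\Phi$-hash codes for every $\Phi$, and the published constructions have rates of order between $v^{-t}$ and $v^{-t}\log v$ \cite{GSS,SC,DM}.

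Several ideas below come from elsewhere.
The principle that agreement on one part of two words can force a useful disagreement on another part is due to Gargano, K\"orner and Vaccaro.
Gradients of polynomials vanishing on flats appear in the solution of the joints problem~\cite{GK}, and encoding a polynomial by its derivatives is the idea behind multiplicity codes~\cite{KSY}.
Lemma~\ref{lem:points} is a standard hitting-set argument~\cite{HS}, and the use of an outer code of large distance follows Alon~\cite{Alon}.
Fixing $t-2$ words in the upper bound is the method of Fredman and Koml\'os~\cite{FK}.

\paragraph{Proof roadmap.}
The construction occupies Section~\ref{sec:construction}.
Section~\ref{sec:fans} reduces it to a single fan, and Section~\ref{sec:probes} reduces it further to prescribing a difference.
Sections~\ref{sec:gradient} and~\ref{sec:recursion} treat the two cases of the polynomial argument, and Section~\ref{sec:parameters} chooses the parameters.
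Section~\ref{sec:upper} contains the upper bound and the proof of Corollary~\ref{cor:families}.

We write $[n]$ for $\{1,\ldots,n\}$, and $\log$ is the natural logarithm.
A coordinate \emph{displays} a set $S$ of symbols on $|S|$ words if their entries there are the elements of $S$ in some order.
We use the Schwartz--Zippel lemma~\cite{Schwartz}: a nonzero polynomial of total degree at most $r$ over $\F_p$ vanishes at a uniformly random point with probability at most $r/p$.

\section{Construction}\label{sec:construction}

For $s\ge3$ put $\mathcal E(s)=\exp\bigl(\sqrt{\log s\,\log\log s}\bigr)$.

\begin{theorem}\label{thm:construction}
For every $t\ge2$ there is $\tau_0$ such that every family $\Phi$ with $\tau=\tau(\Phi)\ge\tau_0$ satisfies
\[
 T_\Phi(n)\ge\exp\Bigl(\frac{n}{\tau\,\mathcal E(\tau)^4}\Bigr)
\]
for all sufficiently large $n$.
\end{theorem}

\subsection{One inner code for each fan}\label{sec:fans}

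A \emph{fan code} for $(B,A)$ is a code in which, for any $t$ distinct words and any distinct $a,a'\in A$, some coordinate displays $B\cup\{a,a'\}$ on these words.
In such a code, any $t$ distinct words have a $\phi$-rainbow coordinate for every $\phi$ that the fan covers.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $\tau=\tau(\Phi)$ and $G>0$.
Suppose that, for all sufficiently large $q$, every fan $(B,A)$ with $2\le|A|\le2\tau$ has a fan code with $q$ words and blocklength at most $G|A|\log q$.
Then $T_\Phi(n)\ge\exp\bigl(n/(t^2G\tau)\bigr)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The linear program defining $\tau$ has integer data, so it has a rational optimal solution.
In that solution the fans with $|A|>2\tau$ have total weight at most $1/2$.
Discard them, together with the fans with $|A|<2$, which cover nothing.
Doubling the remaining weights gives a rational fractional cover $y$ of cost at most $2\tau$.

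Let $\kappa$ be a common denominator of its weights, and put $D=\binom t2\kappa$.
Form a list $(B_1,A_1),\ldots,(B_\ell,A_\ell)$ in which each fan $(B,A)$ occurs $Dy(B,A)$ times.
Every $\phi\in\Phi$ is covered by at least $D$ entries of the list, so $\ell\ge D\ge\kappa$.
Moreover $\sum_j|A_j|\le2\tau D$.

Let $q\ge\ell$ be a large power of two, and take a Reed--Solomon code over $\F_q$ of length $\ell$ and dimension $\kappa$.
Encode its $j$-th symbol injectively by a fan code for $(B_j,A_j)$ with $q$ words.
The result has $q^\kappa$ words and blocklength at most
\begin{equation}\label{eq:length}
 2\tau DG\log q=t(t-1)G\tau\log(q^\kappa).
\end{equation}

Take $t$ distinct Reed--Solomon words and a reduction $\phi\in\Phi$.
Any two of the words agree in at most $\kappa-1$ positions.
So there are at most $\binom t2(\kappa-1)<D$ positions at which the $t$ symbols are not all distinct.
Hence some position $j$ has $t$ distinct symbols and a fan that covers $\phi$.
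The fan code in that position supplies a $\phi$-rainbow coordinate.

Given a large $n$, choose the largest power of two $q$ for which \eqref{eq:length} is at most $n$, and fill the unused coordinates with a constant symbol.
Then
\[
 \log(q^\kappa)\ge\frac{n}{t(t-1)G\tau}-\kappa\log2\ge\frac{n}{t^2G\tau},
\]
because $\kappa$ does not depend on $n$.
\end{proof}

\subsection{Prescribing the difference of one pair}\label{sec:probes}

Fix a prime $p\ge t^2$ and an integer $L\ge1$, and write $\F=\F_p$ and $\Gamma=\F^L$.
We call the elements of $\Gamma$ \emph{addresses}.

\begin{definition}
A \emph{probe} on a finite set $\Omega$ is a pair of maps $\nu\colon\Omega\to[t]$ and $h\colon\Omega\to\Gamma$.
It \emph{reports} the address $\sigma$ on a $t$-element set $S\subseteq\Omega$ if $S$ can be listed as $x_1,\ldots,x_t$ with
\[
 \nu(x_j)=j\quad\text{for all }j\in[t],\qquad h(x_2)-h(x_1)=\sigma.
\]
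A family of probes \emph{serves} $\sigma$ if, on every $t$-element subset of $\Omega$, some member of the family reports $\sigma$.
\end{definition}

We do not specify in advance which two elements of $S$ play the parts of $x_1$ and $x_2$.
This freedom is essential in Section~\ref{sec:gradient}.

\begin{lemma}[From probes to fan codes]\label{lem:fancode}
Suppose that a family of $f$ probes on a set of size $M\ge t$ serves every address.
Then every fan $(B,A)$ with $2\le|A|\le|\Gamma|$ has a fan code with $M$ words and blocklength $f|\Gamma|$.
\end{lemma}

\begin{proof}
Identify $A$ with a subset of $\Gamma$, and list $B$ as $b_3,\ldots,b_t$.
Introduce one coordinate for each probe $(\nu,h)$ and each $\alpha\in\Gamma$.
In this coordinate an element $x$ receives the symbol $b_{\nu(x)}$ if $\nu(x)\ge3$.
If $\nu(x)\le2$, it receives $h(x)+\alpha$ when this lies in $A$, and an arbitrary symbol of $A$ otherwise.

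Let $S$ have $t$ elements, and let $a,a'\in A$ be distinct.
Choose a probe that reports $a'-a$ on $S$, and take $\alpha=a-h(x_1)$.
Then $x_1,x_2,x_3,\ldots,x_t$ receive $a,a',b_3,\ldots,b_t$.
These symbols are distinct, so distinct elements also receive distinct words.
\end{proof}

The next proposition is the core of the construction.
Put
\[
 K=t^4(L+1)\log_2p .
\]

\begin{proposition}[Serving all addresses]\label{prop:core}
If $\log M\ge p^{L(L+1)}\log p$, then on a set of size $M$ there is a family of at most
\[
 8(t+1)t^t\,p^3K^L\log M
\]
probes that serves every address.
\end{proposition}

There are $p^L$ addresses, so the bound is useful when $L$ is large and $K$ is much smaller than $p$.
We prove the proposition in Section~\ref{sec:recursion}.
For $m\ge1$ and $\Sigma\subseteq\Gamma$, let $F(m,\Sigma)$ be the least number of probes on $\F^m$ that serve every address in $\Sigma$.
A \emph{demand} is a pair $(S,\sigma)$ consisting of a $t$-element set $S\subseteq\F^m$ and an address.
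A probe \emph{meets} the demand if it reports $\sigma$ on $S$.
Put
\[
 \Lambda=2(t+1)t^t\log p.
\]

\begin{lemma}[Random choice]\label{lem:random}
Let $0<\eta\le1$, and consider a collection of at most $p^{(t+1)m}$ demands.
If a random probe on $\F^m$ meets each of them with probability at least $\eta t^{-t}$, then some family of at most $\Lambda m/\eta$ probes meets all of them.
\end{lemma}

\begin{proof}
Take $\lceil\eta^{-1}(t+1)t^tm\log p\rceil\le\Lambda m/\eta$ independent copies of the random probe.
A given demand is missed by all copies with probability less than $p^{-(t+1)m}$.
The union bound finishes the proof.
\end{proof}

For a single address $\sigma$, let $\nu$ be a uniformly random map, and put $h(x)=\sigma$ if $\nu(x)=2$ and $h(x)=0$ otherwise.
This probe reports $\sigma$ on any given $t$-element set with probability at least $t^{-t}$.
There are at most $p^{tm}$ such sets.
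Applying Lemma~\ref{lem:random} to each address separately gives
\begin{equation}\label{eq:separate}
 F(m,\Sigma)\le\Lambda m|\Sigma|.
\end{equation}
Our task is to remove the factor $|\Sigma|$.

\subsection{Reading an address from a gradient}\label{sec:gradient}

Let $r=\lfloor p/t^2\rfloor$, so that $1\le r\le p/4$.
Let $\cP$ be the space of polynomials of total degree at most $r$ in $\F[X_0,X_1,\ldots,X_L]$, and put
\[
 N=\dim\cP=\binom{r+L+1}{L+1}.
\]
Note that $L<N\le(r+1)^{L+1}\le p^{L+1}$.
For $d\ge1$ we identify $\F^{Nd}$ with the space $\cP^d$ of $d$-tuples of polynomials.
Each address $\sigma$ defines a linear form
\[
 \lambda_\sigma=X_0+\sigma_1X_1+\cdots+\sigma_LX_L
\]
and a hyperplane $H_\sigma=\{e\in\F^{L+1}:\lambda_\sigma(e)=0\}$.
The \emph{restriction} of $g\in\cP$ to $H_\sigma$ is the polynomial in $X_1,\ldots,X_L$ obtained by substituting $-\sum_i\sigma_iX_i$ for $X_0$.
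It has degree at most $r$.
Since $\lambda_\sigma$ is monic in $X_0$, the restriction is zero exactly when $\lambda_\sigma$ divides $g$.
We say that $\lambda_\sigma$ divides a tuple if it divides every component.

\begin{lemma}[Gradient]\label{lem:gradient}
There is a random linear map $h\colon\cP^d\to\Gamma$ with the following property.
For every address $\sigma$ and every nonzero $f\in\cP^d$ divisible by $\lambda_\sigma$,
\[
 \Pr[h(f)=\sigma]\ge p^{-3}.
\]
\end{lemma}

The law of $h$ does not depend on $\sigma$.
This is what allows all addresses to share the same probes.

\begin{proof}
Choose $\mu\in[r]$, $e\in\F^{L+1}$ and $c\in\F^d$ independently and uniformly.
Write $\partial_i$ for the formal partial derivative with respect to $X_i$, applied to each component, and define
\[
 h(f)=\Bigl(\bigl\langle c,\;(\partial_i\partial_0^{\,\mu-1}f)(e)\bigr\rangle\Bigr)_{i=1}^L .
\]

Fix $\sigma$ and $f$ as in the statement.
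Write $f=\lambda_\sigma^k\,g$ with $k$ as large as possible.
Then $1\le k\le r$, and some component of $g$ has a nonzero restriction to $H_\sigma$.
Expand $\partial_i\partial_0^{\,k-1}(\lambda_\sigma^kg)$ by the product rule.
Every term in which one of the $k$ factors $\lambda_\sigma$ is left undifferentiated vanishes on $H_\sigma$.
In the other terms the $k$ derivatives are matched with the $k$ factors, which can be done in $k!$ ways.
Since $\partial_0\lambda_\sigma=1$ and $\partial_i\lambda_\sigma=\sigma_i$, we obtain
\begin{equation}\label{eq:gradient}
 h(f)=k!\,\langle c,g(e)\rangle\,\sigma
 \qquad\text{whenever }\mu=k\text{ and }e\in H_\sigma.
\end{equation}

The event $\mu=k$ has probability $1/r\ge4/p$, and the event $e\in H_\sigma$ has probability $1/p$.
Given these events, $g(e)\ne0$ with probability at least $1-r/p\ge3/4$, by the Schwartz--Zippel lemma.
The element $k!$ is nonzero in $\F$, because $k<p$.
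So, given also $g(e)\ne0$, the scalar in \eqref{eq:gradient} equals $1$ with probability $1/p$ over the choice of $c$.
The product of these four probabilities is at least $p^{-3}$.
\end{proof}

Call a demand $(S,\sigma)$ on $\cP^d$ \emph{singular} if $\lambda_\sigma$ divides the difference of some two distinct elements of $S$, and \emph{regular} otherwise.

\begin{lemma}[Singular demands]\label{lem:singular}
Some family of at most $\Lambda p^3Nd$ probes on $\cP^d$ meets all singular demands.
\end{lemma}

\begin{proof}
Let $h$ be as in Lemma~\ref{lem:gradient}, and let $\nu\colon\cP^d\to[t]$ be a uniformly random map independent of $h$.
For a singular demand $(S,\sigma)$, list $S$ as $x_1,\ldots,x_t$ so that $\lambda_\sigma$ divides $x_2-x_1$.
With probability $t^{-t}$ we have $\nu(x_j)=j$ for every $j$.
Independently, with probability at least $p^{-3}$, we have $h(x_2)-h(x_1)=h(x_2-x_1)=\sigma$.
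There are at most $p^{tNd}p^L\le p^{(t+1)Nd}$ demands.
Now apply Lemma~\ref{lem:random} with $m=Nd$ and $\eta=p^{-3}$.
\end{proof}

\subsection{Passing to shorter words}\label{sec:recursion}

A regular demand will be handled by evaluating the $t$ words at a point of $H_\sigma$.
Using all points of $\F^{L+1}$ would be too expensive, so we first select a small set.

\begin{lemma}[Evaluation points]\label{lem:points}
There is a set $U\subseteq\F^L$ with
\begin{equation}\label{eq:U}
 |U|\le KN/p
\end{equation}
such that any $\binom t2$ nonzero polynomials of degree at most $r$ in $\F[X_1,\ldots,X_L]$ are simultaneously nonzero at some point of $U$.
\end{lemma}

\begin{proof}
The polynomials of degree at most $r$ in $L$ variables form a space of dimension
\[
 N'=\binom{r+L}{L}=N\,\frac{L+1}{r+L+1}\le N\,\frac{(L+1)t^2}{p},
\]
where we used $r+1>p/t^2$.
A product of $\binom t2$ nonzero members of this space is nonzero and has degree less than $p/2$.
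It therefore vanishes at a uniformly random point with probability at most $1/2$.
There are fewer than $p^{\binom t2N'}$ choices of the factors.
By the union bound, $\lceil\binom t2N'\log_2p\rceil$ independent random points have the required property with positive probability.
Their number is at most $t^2N'\log_2p\le KN/p$.
\end{proof}

Fix such a set $U$, and regard $\F\times U$ as a subset of $\F^{L+1}$.
For $\Sigma\subseteq\Gamma$ and $e\in\F\times U$, put $\Sigma_e=\{\sigma\in\Sigma:e\in H_\sigma\}$.
Each hyperplane $H_\sigma$ has exactly one point above each point of $U$.
Consequently
\begin{equation}\label{eq:incidences}
 |\F\times U|=p|U|\le KN,\qquad
 \sum_{e\in\F\times U}|\Sigma_e|=|U||\Sigma|\le\frac{KN}{p}|\Sigma|.
\end{equation}

\begin{lemma}[Recursion]\label{lem:recursion}
For every $d\ge1$ and every $\Sigma\subseteq\Gamma$,
\[
 F(Nd,\Sigma)\le\Lambda p^3Nd+\sum_{e\in\F\times U}F(d,\Sigma_e).
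\]
\end{lemma}

\begin{proof}
Start with the probes of Lemma~\ref{lem:singular}.
For each $e\in\F\times U$, take $F(d,\Sigma_e)$ probes on $\F^d$ that serve $\Sigma_e$, and compose them with the evaluation map $\cP^d\to\F^d$, $f\mapsto f(e)$.
We must check that these additional probes meet each regular demand $(S,\sigma)$ with $\sigma\in\Sigma$.

For each of the $\binom t2$ pairs in $S$, choose a component of the difference that is not divisible by $\lambda_\sigma$.
The restrictions of these components to $H_\sigma$ are nonzero polynomials of degree at most $r$.
By Lemma~\ref{lem:points}, they are all nonzero at some point of $U$.
Let $e$ be the point of $H_\sigma$ above it.
Then $\sigma\in\Sigma_e$, and the elements of $S$ take $t$ distinct values at $e$.
One of the probes chosen for $e$ reports $\sigma$ on these values, and its composite with the evaluation map reports $\sigma$ on $S$.
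\end{proof}

One use of the recursion multiplies the total length of the words by at most $K$.
If each word is counted once for every address that it must serve, the total is instead multiplied by at most $K/p$.
Iterating this gives the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We claim that, for $j\ge0$, $d\ge1$, $m=N^jd$ and $\Sigma\subseteq\Gamma$,
\begin{equation}\label{eq:iterate}
 F(m,\Sigma)\le\Lambda m\Bigl(p^3\sum_{i=0}^{j-1}K^i+\Bigl(\frac Kp\Bigr)^{j}|\Sigma|\Bigr).
\end{equation}
For $j=0$ this is \eqref{eq:separate}.
Assume it for $j$, and let $m=N^{j+1}d$.
Lemma~\ref{lem:recursion} and \eqref{eq:incidences} give
\begin{align*}
 F(m,\Sigma)
 &\le\Lambda p^3m+\frac{\Lambda m}{N}\sum_{e\in\F\times U}\Bigl(p^3\sum_{i=0}^{j-1}K^i+\Bigl(\frac Kp\Bigr)^j|\Sigma_e|\Bigr)\\
 &\le\Lambda m\Bigl(p^3+p^3\sum_{i=1}^{j}K^i+\Bigl(\frac Kp\Bigr)^{j+1}|\Sigma|\Bigr),
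\end{align*}
which is the claim for $j+1$.

Take $j=L$ and $\Sigma=\Gamma$ in \eqref{eq:iterate}.
Since $|\Gamma|=p^L$ and $K\ge2$, we get
\[
 F(m,\Gamma)\le\Lambda m\bigl(p^3K^L+K^L\bigr)\le4(t+1)t^t\,p^3K^L\,m\log p
\]
whenever $m$ is a positive multiple of $N^L$.
Let $m$ be the least such multiple with $p^m\ge M$.
Then $m\log p\le\log M+N^L\log p\le2\log M$, because $N^L\le p^{L(L+1)}$.
Restricting the probes to any $M$ elements of $\F^m$ completes the proof.
\end{proof}

\subsection{The choice of parameters}\label{sec:parameters}

\begin{proposition}[Short fan codes]\label{prop:fans}
For every $t\ge2$ there is an integer $s_0\ge3$ such that the following holds for every integer $s\ge s_0$ and all sufficiently large $M$.
Every fan $(B,A)$ with $2\le|A|\le s$ has a fan code with $M$ words and blocklength at most $s\,\mathcal E(s)^{7/2}\log M$.
\end{proposition}

\begin{proof}
Put $z=\log s$ and $L=\lceil\sqrt{3z/\log z}\,\rceil$.
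By Bertrand's postulate there is a prime $p$ with $s^{1/L}\le p\le2s^{1/L}$, and then $s\le|\Gamma|\le2^Ls$.
As $s\to\infty$ with $t$ fixed,
\[
 \log p=(1+o(1))\sqrt{\frac{z\log z}{3}},\qquad \log K=(1+o(1))\log z.
\]
In particular $p\ge t^2$ for large $s$.
Both $3\log p$ and $L\log K$ equal $(\sqrt3+o(1))\sqrt{z\log z}$, while $L=o(\sqrt{z\log z})$.
Proposition~\ref{prop:core} and Lemma~\ref{lem:fancode} thus give a fan code of blocklength at most
\[
 2^Ls\cdot8(t+1)t^t\,p^3K^L\log M=s\,\mathcal E(s)^{2\sqrt3+o(1)}\log M.
\]
Finally, $2\sqrt3<7/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Assume that $2\tau\ge s_0$.
For a fan with $2\le|A|\le2\tau$, apply Proposition~\ref{prop:fans} with $s=\max(|A|,s_0)$.
Here $s\le s_0|A|$ and $\mathcal E(s)\le\mathcal E(2\tau)$.
Only finitely many values of $s$ occur, so the hypothesis of Lemma~\ref{lem:concat} holds with $G=s_0\,\mathcal E(2\tau)^{7/2}$.
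If $\tau$ is large enough in terms of $t$, then $t^2G\le\mathcal E(\tau)^4$, and the lemma gives the theorem.
\end{proof}

\section{A nearly matching bound for arbitrary codes}\label{sec:upper}

A fan charges for the symbols of $t-1$ words, rather than $t$.
We now show that every code has to pay this much, apart from logarithmic factors.
The bound holds for all $t$, all $\tau$ and all blocklengths.

\begin{theorem}\label{thm:upper}
For every nonempty family $\Phi$ of reductions, with $\tau=\tau(\Phi)$, and every $n\ge1$,
\[
 T_\Phi(n)\le t-2+\exp\Bigl(\frac{96\log^2(4\tau)}{\tau}\,n\Bigr).
\]
\end{theorem}

Theorems~\ref{thm:construction} and~\ref{thm:upper} together imply Theorem~\ref{thm:main}.

\subsection{Anchors and traces}

Let $C\subseteq V^n$ be a $\Phi$-hash code of size $M$.
We may assume that $M\ge t$, since smaller codes satisfy the bound.
Put
\[
 \rho=\frac{\log(M-t+2)}{n}>0.
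\]
Choose a uniformly random set $Z$ of $t-2$ codewords, the \emph{anchors}.
Then choose $x\in C\setminus Z$ and $i\in[n]$ independently and uniformly.
For a $(t-2)$-element set $B\subseteq V$ and a set $P\subseteq V\setminus B$, define
\[
 w(B,P)=\Pr[\text{coordinate $i$ displays $B$ on $Z$, and }x_i\in P].
\]
Put $W_B=w(B,V\setminus B)$.
The events belonging to different sets $B$ are disjoint, so
\begin{equation}\label{eq:total}
 \sum_BW_B\le1.
\end{equation}
These frequencies do not depend on a reduction.

Now fix $\phi\in\Phi$.
Call $B$ \emph{open} if its elements lie in $t-2$ different classes of $\phi$.
An open set misses exactly two classes.
Name them $P_B$ and $Q_B$ so that $w(B,P_B)\le w(B,Q_B)$, and put $m_B=w(B,P_B)$.

\begin{lemma}[Traces]\label{lem:traces}
We have $\rho\le\log2$, and for every $\phi\in\Phi$,
\[
 \sum_{B\text{ open}}m_B\ge\theta,\qquad\text{where}\qquad\theta=\frac{\rho}{2\log(2/\rho)}.
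\]
\end{lemma}

\begin{proof}
First fix $Z$.
The \emph{trace} of $x\in C\setminus Z$ is the set $I_x$ of coordinates $i$ that display an open set $B$ on $Z$ and have $x_i\in P_B$.
Let $x,x'\in C\setminus Z$ be distinct, and take a $\phi$-rainbow coordinate for $Z\cup\{x,x'\}$.
It displays an open set $B$ on $Z$.
One of the entries of $x$ and $x'$ there lies in $P_B$, and the other lies in $Q_B$.
So this coordinate belongs to exactly one of $I_x$ and $I_{x'}$.

The $M-t+2$ traces are therefore distinct subsets of $[n]$, which gives $\rho\le\log2$.
It also gives, for every $D>1$,
\[
 \sum_{x\in C\setminus Z}D^{-|I_x|}\le(1+1/D)^n\le e^{n/D}.
\]
By Jensen's inequality, $\log(M-t+2)\le(\E_x|I_x|)\log D+n/D$.
The average of $\E_x|I_x|$ over $Z$ is $n\sum_{B\text{ open}}m_B$.
Hence
\[
 \rho\le\Bigl(\sum_{B\text{ open}}m_B\Bigr)\log D+\frac1D,
\]
and we take $D=2/\rho$.
\end{proof}

\subsection{From frequencies to a fractional cover}

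A fan of the right size meets both missing classes of an open set with constant probability.
That size depends on the reduction, so we use every relevant power of two.

\begin{lemma}[Rounding]\label{lem:rounding}
With $\theta$ as in Lemma~\ref{lem:traces},
\[
 \tau(\Phi)\le\frac{16}{\theta}\log_2\frac4\theta .
\]
\end{lemma}

\begin{proof}
Put $J=\lfloor\log_2(4/\theta)\rfloor$.
For each $B$ with $W_B>0$ and each $j\in[J]$, draw $2^j$ independent symbols from $V\setminus B$, choosing $a$ with probability $w(B,\{a\})/W_B$.
Let $A_{B,j}$ be the set of symbols drawn, and define
\[
 y(B,A)=\sum_{j=1}^JW_B\,2^{-j}\,\Pr[A_{B,j}=A].
\]
Fans with $W_B=0$ receive weight zero.
Since $|A_{B,j}|\le2^j$, inequality \eqref{eq:total} gives
\[
 \sum_{(B,A)}y(B,A)|A|\le J.
\]

Fix $\phi\in\Phi$, and call an open set $B$ \emph{heavy} if $m_B>\theta W_B/2$.
By \eqref{eq:total}, the other open sets contribute at most $\theta/2$ to the sum in Lemma~\ref{lem:traces}.
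So the heavy sets contribute at least $\theta/2$.

Let $B$ be heavy.
Then $W_B>0$, and $m_B\le W_B/2$ because $P_B$ and $Q_B$ are disjoint.
Let $j$ be the least integer with $2^{-j}\le m_B/W_B$.
We have $j\ge1$ and
\[
 2^{-j}>\frac{m_B}{2W_B}>\frac\theta4,
\]
so $j\in[J]$.
Each of the classes $P_B$ and $Q_B$ is missed by $A_{B,j}$ with probability at most $(1-2^{-j})^{2^j}\le1/e$.
Thus $(B,A_{B,j})$ covers $\phi$ with probability at least $1-2/e>1/4$.
The fans with first member $B$ that cover $\phi$ therefore have weight at least $W_B2^{-j}/4\ge m_B/8$.

Summing over the heavy sets shows that $\phi$ is covered with weight at least $\theta/16$.
Hence $(16/\theta)y$ is a fractional cover of cost at most $16J/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\log(2/\rho)\le2/\rho$,
\[
 \log_2\frac4\theta=\log_2\frac{8\log(2/\rho)}{\rho}\le\log_2\frac{16}{\rho^2}\le3\log\frac4\rho.
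\]
Lemma~\ref{lem:rounding} now gives $\tau\le96\rho^{-1}\log^2(4/\rho)$.
If $\rho\ge1/\tau$, it follows that $\rho\le96\log^2(4\tau)/\tau$.
If $\rho<1/\tau$, the same bound holds because $\tau\ge2$.
By the definition of $\rho$, this is the assertion.
\end{proof}

\subsection{The covering number of two symmetric families}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
By Theorem~\ref{thm:main}, it is enough to find $\tau(\Phi)$ up to factors depending on $t$.

For~(a), fix a symbol $o$, and give weight $1$ to every fan $(B,V\setminus B)$ with $o\in B$.
No symbol is erased, so for each $\phi\in\Phi$ the symbol $o$ extends to a set containing one symbol from each class.
Since $t\ge3$, one of our fans covers $\phi$.
Thus $\tau\le v\binom{v-1}{t-3}\le v^{t-2}$.

For each $(t-1)$-element set $S\subseteq V$, choose $\phi_S\in\Phi$ in which every element of $S$ forms a class by itself.
If $(B,A)$ covers $\phi_S$, then $S\subseteq B\cup\{a,a'\}$ for some distinct $a,a'\in A$.
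This happens for at most $t\binom{|A|}2\le tv|A|$ sets $S$.
Adding the covering constraints of all the $\phi_S$ gives $\tau\ge\binom v{t-1}/(tv)$.
Hence $\tau=\Theta_t(v^{t-2})$.

For~(b), draw independent uniform symbols $b_3,\ldots,b_t$, and let $A$ be the set of values of $\lceil1/\delta\rceil$ further independent uniform symbols.
When the $b_j$ are distinct, form the fan $(B,A\setminus B)$ with $B=\{b_3,\ldots,b_t\}$.
Fix $\phi\in\Phi$.
With probability at least $\delta^{t-2}(1-2/e)\ge\delta^{t-2}/4$, we have $\phi(b_j)=j$ for every $j\ge3$, and $A$ meets the first two classes.
In that event the fan covers $\phi$.
Multiplying the probability of each fan by $4\delta^{-(t-2)}$ gives a fractional cover, so $\tau\le8\delta^{-(t-1)}$.

Conversely, let $\phi$ be uniform in $\Phi$.
Any $k$ given distinct symbols all escape erasure with probability at most $(t\delta)^k$.
If $(B,A)$ covers $\phi$, then $B\cup\{a\}$ escapes erasure for some $a\in A$.
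So the fan covers $\phi$ with probability at most $|A|(t\delta)^{t-1}$.
Averaging the covering constraints gives $\tau\ge(t\delta)^{-(t-1)}$.
Hence $\tau=\Theta_t(\delta^{-(t-1)})$.
\end{proof}

\begin{remark}[Comparison with independent sampling]\label{rem:sampling}
Suppose that words are sampled independently from a law with independent coordinates.
Let $\pi_i(\phi)$ be the probability that coordinate $i$ is $\phi$-rainbow for $t$ samples.
Then $\pi_i(\phi)\le t!/t^t\le1/2$, so the samples have no $\phi$-rainbow coordinate with probability
\[
 \prod_{i=1}^n\bigl(1-\pi_i(\phi)\bigr)\ge4^{-\sum_i\pi_i(\phi)}.
\]
If $t$ samples fail with probability $P$, deleting one word from every failing set guarantees only $O_t(P^{-1/(t-1)})$ words.
The rate obtained in this way is therefore $O\bigl(\min_\phi\frac1n\sum_i\pi_i(\phi)\bigr)$.
In case~(a) of Corollary~\ref{cor:families}, one coordinate is rainbow for at most $t$ of the reductions $\phi_S$, so this rate is $O_t(v^{-(t-1)})$.
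In case~(b), the average of $\pi_i(\phi)$ over $\Phi$ is at most $(t\delta)^t$, so it is $O_t(\delta^t)$.
\end{remark}

\section*{AI use disclosure}
\addcontentsline{toc}{section}{AI use disclosure}
An AI system found the proofs and wrote this text.
No step relies on a computer calculation.

\end{document}
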